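\documentclass[aps,prl,twocolumn,10pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\aGB}{\alpha_{\rm GB}}
\newcommand{\head}[1]{\vspace{0.5em}\noindent{\bf{\em #1}}}

\begin{document}

\title{Bounds on Massive Scalar-Gauss-Bonnet Gravity at Every Scalar Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for dipole radiation limit the coupling of massive scalar-Gauss-Bonnet gravity to $\sqrt{\aGB}\lesssim1\,{\rm km}$, but stop at scalar masses of about $5\times10^{-13}\,{\rm eV}$. We obtain bounds with no such ceiling. Without expanding in the coupling or the mass, we prove that a static, spherical black hole of mass $M$ on whose exterior the field equations are hyperbolic obeys $M^4>48\pi\aGB^2$. For every scalar mass, this gives $\sqrt{\aGB}<1.9\,{\rm km}$ if the primary of GW230529 is a black hole and $\sqrt{\aGB}<1.13\,{\rm km}$ if the secondary of GW190814 is one, with spins neglected. We also prove that hyperbolicity caps the temperature of a radiation-dominated universe. If the theory describes such an era at $1\,{\rm GeV}$, then $\sqrt{\aGB}\lesssim0.06\,{\rm km}$ for every scalar mass, more than four times below the best gravitational-wave limit on a massless field.
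\end{abstract}

\maketitle

\head{Introduction.}
Light scalars arise in string compactifications and are candidates for dark matter, and theory leaves their mass open over many decades~\cite{Arvanitaki,Hui}. A scalar that couples to the Gauss-Bonnet invariant gives hair to black holes (BHs)~\cite{Kanti,SZ}, which brings it within reach of gravitational-wave (GW) astronomy. The simplest such model with a mass is massive scalar-Gauss-Bonnet (msGB) gravity. With $G=c=1$,
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big[&\frac{R}{16\pi}+\aGB\,\varphi\,\mathcal G\notag\\
&-\frac12(\nabla\varphi)^2-\frac12\mu_s^2\varphi^2\Big]+S_{\rm matter},
\label{action}
\end{align}
where $\mathcal G=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$ and the scalar mass is $\mu_s\hbar$.

Xie, Chung, Sotiriou and Yunes~\cite{Xie} searched LIGO-Virgo-KAGRA inspirals for the dipole radiation of this theory. Their combined 90\% bound is $\sqrt{\aGB}\lesssim0.68\,{\rm km}$ for $\mu_s\hbar\lesssim10^{-13}\,{\rm eV}$. It weakens to $1.88\,{\rm km}$ and ends at $5.2\times10^{-13}\,{\rm eV}$, because much heavier fields are not radiated during the inspiral. For a massless field the best limit remains $0.28\,{\rm km}$, from GW230529~\cite{Sanger,GWTC5}. A ringdown search~\cite{Chung} reaches about $3\times10^{-12}\,{\rm eV}$, with a limit that is $22\,{\rm km}$ in the normalization of Eq.~\eqref{action}. More accurate binary models are being developed~\cite{vG26,Wu,Shum}.

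A second kind of constraint uses the existence of light BHs. The massless theory has a minimum BH mass~\cite{Kanti,SZ}, which has been compared with observations~\cite{Fernandes} and is tied to the loss of hyperbolicity~\cite{RP,Hegade,Rossi}. For $\mu_s>0$ this threshold has been studied numerically. Doneva, Staykov and Yazadjiev~\cite{Doneva} found that it falls as $\mu_s$ grows and, for an exponential coupling, reported that it tends to zero as $\mu_s\to\infty$. Van Gemeren, Hinderer and Vandoren~\cite{vG24}, whose work is closest to ours, used static numerical solutions with an exponential coupling to bound $\aGB$ beyond the reach of inspirals. A numerical scan covers finitely many masses, however, and leaves open whether a heavy enough scalar escapes every such bound.

In this work, we prove that it does not. Every static, spherical BH of Eq.~\eqref{action} with a hyperbolic exterior satisfies $M^4>48\pi\aGB^2$, whatever the value of $\mu_s$. This extends kilometer-scale limits on $\sqrt{\aGB}$ to all scalar masses. We also prove a mass-independent bound on the density of a radiation-dominated universe. It is stronger than all of the GW limits above if that era reached $0.5\,{\rm GeV}$. Both results are analytic, and we analyze no strain data.

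\head{Propagation of massive scalar fields.}
It is convenient to define
\begin{align}
\psi=64\pi\aGB\,\varphi,\qquad \ell^4=512\pi\aGB^2,
\end{align}
together with $X=|(\nabla\psi)^2|/2\ell^4$ and $U=\mu_s^2\psi^2/2\ell^4$. These are $8\pi$ times the gradient (or kinetic) and potential energy densities. We take $\aGB\neq0$ throughout.

Both of our backgrounds are spherically symmetric, and two effective metrics govern their short-wavelength perturbations. The first is $C^a{}_b=\delta^a_b-\nabla^a\nabla_b\psi$~\cite{Reall}, with temporal, radial and angular eigenvalues $C_0$, $C_1$ and $C_2$. It controls odd-parity GWs on a static BH~\cite{KMS} and tensor modes in cosmology~\cite{HN}.

The second controls spherical scalar waves~\cite{Hegade}. Let $k$, $a$, $b$ and $s$ be the sectional curvatures of the $tr$, $t\theta$, $r\theta$ and $\theta\phi$ planes. As recalled in the Supplemental Material, radial waves obey $Z_0(\text{frequency})^2=Z_1(\text{wave number})^2$, with
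\begin{align}
Z_0&=1-\frac{\ell^4s\,(C_1s-4C_2b)}{2C_2^2},\notag\\
Z_1&=1-\frac{\ell^4s\,(C_0s-4C_2a)}{2C_2^2}.
\label{Z}
\end{align}
We call a solution \emph{hyperbolic} at a point if
\begin{align}
C_0,\;C_1,\;C_2,\;Z_0,\;Z_1>0.
\label{hyp}
\end{align}
All five quantities equal one in flat space. Outside a BH, Eq.~\eqref{hyp} therefore says only that neither effective metric degenerates. Where it fails, the equations degenerate or develop a ghost or a gradient instability.

The mass $\mu_s$ does not appear in Eq.~\eqref{Z}. A large mass suppresses the hair, but it does not remove the derivative mixing between scalar and metric perturbations. On a Schwarzschild metric with negligible hair, $C_i=1$ and $s=-2a=-2b=2M/r^3$, so that
\begin{align}
Z_0=Z_1=1-6\ell^4M^2/r^6.
\label{heavy}
\end{align}
This vanishes outside the horizon if $M$ is too small. At finite $\mu_s$ the hair is not negligible near the threshold, and it could in principle keep $Z_{0,1}$ positive. Our first result shows that it cannot.

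\head{Black hole and cosmological inequalities.}
Consider a static, spherical, asymptotically flat vacuum solution of Eq.~\eqref{action} with any $\mu_s>0$. Assume that it has a regular nondegenerate horizon of radius $r_h$, and that the areal radius has positive outward derivative in the exterior, so that Schwarzschild coordinates apply. \emph{If the solution is hyperbolic on and outside the horizon, its ADM mass satisfies $2M>r_h$ and}
\begin{align}
M^4>48\pi\,\aGB^2 .
\label{main}
\end{align}
No assumption is made on the size or shape of the hair, or on whether the solution is connected to Schwarzschild.

The proof is given in the Supplemental Material. Hyperbolicity first forces $\psi$ to be positive and to decrease outward. It then makes a modified Misner-Sharp mass increase outward. Finally, whatever the potential gains in $Z_{0,1}$ at the horizon is outweighed by the mass that the hair adds outside it.

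Equation~\eqref{main} is equivalent to $(2M)^4>3\ell^4/2$, which is the positivity of Eq.~\eqref{heavy} at $r=2M$. In a formal expansion at large $\mu_sM$ one has $\psi\simeq\ell^4\mathcal G/8\mu_s^2$, and the metric tends to Schwarzschild, as also seen numerically~\cite{Doneva}. If exact solutions follow this expansion, which we do not prove, then $48\pi$ is the best constant valid for all $\mu_s$. At a particular $\mu_s$ the true threshold can be higher. For instance, the horizon condition at $\mu_s=0$ is $r_h^4\geq3\ell^4$~\cite{SZ}.

The same expansion indicates the effect of spin. Its leading term is then Kerr. On the equator, the Riemann tensor of Kerr in the Carter frame equals that of Schwarzschild at the same $M$ and $r$. The characteristics depend only on the local Riemann tensor and on $\nabla_a\nabla_b\psi$~\cite{Reall}, so Eq.~\eqref{heavy} holds there. At the horizon of a BH with dimensionless spin $\chi$, it requires
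\begin{align}
48\pi\aGB^2<M^4\bigg(\frac{1+\sqrt{1-\chi^2}}{2}\bigg)^{6}
\label{kerr}
\end{align}
to leading order in $(\mu_sM)^{-2}$. In this regime spin tightens the bound.

Our second result concerns a spatially flat Friedmann universe containing the scalar and radiation of energy density $\rho_r$. \emph{Suppose that at some instant the solution is hyperbolic and $(\dot\varphi^2+\mu_s^2\varphi^2)/2\leq\delta\,\rho_r$, where $0\le\delta<1/3$. Then, at that instant,}
\begin{align}
(8\pi\ell^2\rho_r)^2<\frac{3\sqrt{1/3+\delta}}{\big(\sqrt{1/3+\delta}-\sqrt{2\delta}\big)^3}.
\label{cosmo}
\end{align}
This holds for every $\mu_s\geq0$ and every earlier history. The scaling is that of the weak-coupling condition, which is known to be sufficient for well-posedness~\cite{KR}. Instabilities of particular strongly coupled cosmologies are also known~\cite{Sberna}. Equation~\eqref{cosmo} is a necessary condition with an explicit constant, and no tuning of a subdominant scalar avoids it.

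\head{Constraints on the coupling.}
In physical units, Eq.~\eqref{main} reads
\begin{align}
\sqrt{\aGB}<0.422\,{\rm km}\,\frac{M}{M_\odot}.
\label{km}
\end{align}
We apply it to three objects, treating each as a nonspinning BH and taking the upper end of its published 90\% mass interval. These are $2.67\,M_\odot$ for the secondary of GW190814~\cite{GW190814}, $4.5\,M_\odot$ for the primary of GW230529~\cite{GW230529}, and $7.5\,M_\odot$ for the primary of GW200115~\cite{GW200115}. The first may be a neutron star. The other two were taken to be BHs in Ref.~\cite{Xie} as well.

Table~\ref{tab} lists the results. Below $5.2\times10^{-13}\,{\rm eV}$, the best inspiral limit is tighter than Eq.~\eqref{km}. Above that mass, the first two objects improve on the ringdown limit by factors of about $20$ and $12$. Their bounds also continue unchanged where the ringdown search ends.

\begin{table}[t]
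\centering
\begin{tabular}{lcc}
\hline
Input & $\sqrt{\aGB}$ [km] & $\mu_s\hbar$ [eV]\\
\hline
O1--O3 inspirals~\cite{Xie} & $0.68$--$1.88$ & $\lesssim5.2\times10^{-13}$\\
GW230529 inspiral~\cite{Xie} & $0.34$--$0.8$ & $\lesssim5.2\times10^{-13}$\\
GW230529 inspiral~\cite{Sanger} & $0.28$ & $0$\\
Ringdowns~\cite{Chung} & $22$ & $\lesssim3\times10^{-12}$\\
\hline
GW200115 primary & $3.2$ & any\\
GW230529 primary & $1.9$ & any\\
GW190814 secondary & $1.13$ & any\\
Radiation era, $1\,$GeV & $0.06$ & any\\
Radiation era, $160\,$GeV & $2\times10^{-6}$ & any\\
\hline
\end{tabular}
\caption{Upper limits on the msGB coupling. The upper block lists published 90\% limits. The lower block follows from Eqs.~\eqref{km} and \eqref{temp}. It assumes hyperbolicity, and either a nonspinning BH or radiation domination at the stated temperature.}
\label{tab}
\end{table}

For the cosmological bound we set $\delta=0.1$, which gives $8\pi\ell^2\rho_r<14.5$. A plasma at temperature $T$ with $g_*$ relativistic degrees of freedom has $8\pi\rho_r=1.42\,g_*(T/{\rm GeV})^4\,{\rm km}^{-2}$. Hence
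\begin{align}
\sqrt{\aGB}<\frac{0.51\,{\rm km}}{\sqrt{g_*}}\left(\frac{\rm GeV}{T}\right)^2.
\label{temp}
\end{align}
With $g_*\simeq60$, $70$ and $100$ at $T=0.5$, $1$ and $160\,{\rm GeV}$~\cite{Borsanyi}, the limits are about $0.26\,{\rm km}$, $0.06\,{\rm km}$ and $2\,{\rm mm}$. These temperatures belong to the standard thermal history, but they are an assumption. Observations establish radiation domination only up to about $5\,{\rm MeV}$~\cite{deSalas}, where Eq.~\eqref{temp} is not competitive.

\head{Discussion and future prospects.}
We have shown that a scalar mass cannot hide a large Gauss-Bonnet coupling. It switches off dipole radiation and suppresses the hair, yet the lightest hyperbolic static BH stays heavier than $3.5\sqrt{\aGB}$. Similarly, a coupling close to present GW sensitivity would mean that Eq.~\eqref{action} cannot describe a radiation era above about $0.5\,{\rm GeV}$.

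These limits are consistency conditions on the classical theory, and they are not Bayesian credible bounds. If Eq.~\eqref{action} is regarded as an effective theory, violating them means that further operators or fields must matter outside the BH, or at the temperature in question. They do not affect the model-agnostic dipole limits of Ref.~\cite{Xie}.

Two approximations enter the step from Eq.~\eqref{main} to Table~\ref{tab}. We used masses inferred with general-relativistic templates, and we neglected spin. Equation~\eqref{kerr} indicates that the latter is conservative for heavy fields, but we have no proof for rotating BHs at finite $\mu_s$. Such a proof is the natural next step. On the observational side, Eq.~\eqref{km} improves linearly with the lightest known BH. One below $0.66\,M_\odot$ would surpass the present massless limit at all scalar masses.

\clearpage
\onecolumngrid
\section*{Supplemental Material}

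\subsection{Field equations and characteristics in spherical symmetry}

In terms of $\psi$, the gravitational Lagrangian is $[R+\psi\mathcal G/4-(\nabla\psi)^2/\ell^4-2U]/16\pi$. Write the metric as $g_{AB}dx^Adx^B+r^2d\Omega^2$. Let $k$ be half the Ricci scalar of $g_{AB}$, and set
\begin{align}
B_{AB}=-\frac{\nabla_A\nabla_Br}{r},\quad s=\frac{1-(\nabla r)^2}{r^2},\quad
C_{AB}=g_{AB}-\nabla_A\nabla_B\psi,\quad C_2=1-\frac{\nabla r\cdot\nabla\psi}{r}.
\end{align}
A tilde denotes $\tilde B_{AB}=g_{AB}B^D{}_D-B_{AB}$, an operation that swaps the two eigenvalues. Let $\mathcal T_{ab}$ be $8\pi$ times the sum of the canonical scalar and matter stress tensors. The field equations are
\begin{gather}
sC_{AB}+2C_2B_{AB}=-\tilde{\mathcal T}_{AB},\qquad
\tilde C^{AB}B_{AB}+C_2k=-\mathcal T^\theta{}_\theta,\label{cov1}\\
C^A{}_A+2C_2-4+\mu_s^2\psi=\ell^4\big(ks+\tilde B^{AB}B_{AB}\big),\label{cov2}
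\end{gather}
where the last bracket is $\mathcal G/8$.

Following Ref.~\cite{Hegade}, we vary these equations and keep only second derivatives, which do not occur in $s$, $C_2$ or $\mathcal T_{ab}$. Equations~\eqref{cov1} give
\begin{align}
\delta B_{AB}=-\frac{s}{2C_2}\,\delta C_{AB},\qquad
\delta k=\bigg(\frac{s\tilde C^{AB}}{2C_2^2}-\frac{\tilde B^{AB}}{C_2}\bigg)\delta C_{AB}.
\end{align}
Since $\delta C_{AB}=-\nabla_A\nabla_B\delta\psi$ at this order, the principal part of Eq.~\eqref{cov2} is $-Z^{AB}\nabla_A\nabla_B\delta\psi$, with
\begin{align}
Z^{AB}=g^{AB}-\frac{\ell^4s}{2C_2^2}\big(s\tilde C^{AB}-4C_2\tilde B^{AB}\big).
\end{align}
On our backgrounds $B^A{}_B={\rm diag}(a,b)$ and $C^A{}_B={\rm diag}(C_0,C_1)$, which yields Eq.~\eqref{Z}.

\subsection{Formulation of the black hole problem}

We write the line element as $-N^2dt^2+dx^2+r^2d\Omega^2$, where $x\geq0$ is the proper distance from the horizon. A prime denotes $d/dx$, and
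\begin{align}
u=r',\qquad y=\psi',\qquad n=N'/N.
\end{align}
The hypotheses behind Eq.~\eqref{main} are the following.
\begin{enumerate}
\item $N$, $r$ and $\psi$ are smooth on $[0,\infty)$. At $x=0$, $N=N''=u=y=0$, $N'>0$ and $r=r_h>0$.
\item $N>0$ and $u>0$ for $x>0$.
\item As $x\to\infty$, $r\to\infty$, $N\to1$, $N'\to0$, $r(1-u^2)\to2M$, $\psi\to0$ and $r^2y\to0$. This allows both a Yukawa tail and the $r^{-6}$ tail sourced by $\mathcal G$.
\item $\mu_s>0$, and Eq.~\eqref{hyp} holds for all $x\geq0$.
\end{enumerate}
In these variables,
\begin{gather}
k=-\frac{N''}{N},\quad a=-\frac{nu}{r},\quad b=-\frac{u'}{r},\quad s=\frac{1-u^2}{r^2},\notag\\
C_0=1-ny,\quad C_1=1-y',\quad C_2=1-\frac{uy}{r},\quad X=\frac{y^2}{2\ell^4}.
\end{gather}
The field equations become
\begin{align}
C_1s+2C_2b&=U+X,\label{E1}\\
C_0s+2C_2a&=U-X,\label{E2}\\
C_0b+C_1a+C_2k&=U+X,\label{E3}\\
C_0+C_1+2C_2-4+\mu_s^2\psi&=\ell^4(ks+2ab).\label{E4}
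\end{align}
They are Eqs.~(7)--(10) of Ref.~\cite{Doneva} for a linear coupling, with $\ell^4=8\lambda^4$ and with $\psi$ equal to $4\lambda^2$ times the scalar of that work. Equation~\eqref{E4} can also be written as
\begin{align}
J'=\mu_s^2Nr^2\psi,\qquad J=Nr^2(y-\ell^4ns).
\label{J}
\end{align}

We will need these equations at the points where $y=0$. Define
\begin{align}
\gamma(C,s,U)=(1-C)Us+C^2s^2+\tfrac12(Cs-U)^2.
\end{align}
At a zero of $y$ with $x>0$, we have $C_0=C_2=1$. Equations~\eqref{E1}--\eqref{E3} give $a=(U-s)/2$, $b=a+sy'/2$ and $k=s+(a-s/2)y'$. Equations~\eqref{E4} and \eqref{Z} then read
\begin{align}
Z_1\,y'=\mu_s^2\psi-\ell^4\gamma(1,s,U),\qquad Z_1=1-\tfrac12\ell^4s(3s-2U).
\label{crit}
\end{align}
At the horizon, $C_2=1$ and $C_0=C_1\equiv C_h=1-y'(0)$. There $a=b=(U-C_hs)/2$ and $k=U-2C_ha$, so that
\begin{align}
\mu_s^2\psi=2(1-C_h)+\ell^4\gamma(C_h,s,U),\qquad Z_0=Z_1=1-\tfrac12\ell^4s(3C_hs-2U).
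\label{hor}
\end{align}
In units where $s=1$, we also have the identity
\begin{align}
\gamma(C,1,U)=1+\tfrac12(1-U)^2+(C-1)(3-2U)+\tfrac32(C-1)^2.
\label{gam}
\end{align}

\subsection{Positivity of the scalar field}

We first show that
\begin{align}
s>0,\qquad\psi>0,\qquad\text{and, for }x>0,\quad y<\ell^4ns.
\label{pos}
\end{align}
Define $F=rC_2(1-u^2)$, which is $2C_2$ times the Misner-Sharp mass. It satisfies $F(0)=r_h$ and $F(\infty)=2M$. Equation~\eqref{E1} gives
\begin{align}
F'=ur^2(X+U)-\frac{yu'}{rC_2}\,F.
\label{Fp}
\end{align}
This is a linear equation for $F$ with a nonnegative source and a positive initial value. Hence $F>0$, and so $s>0$.

If $\psi\leq0$ somewhere, then $\psi$ attains a nonpositive minimum, because $\psi\to0$ at infinity. At a minimum with $x>0$ we have $y'\geq0$, whereas Eq.~\eqref{crit} gives $y'<0$. At a minimum on the horizon we have $0<C_h\leq1$, so that $\gamma>0$ and Eq.~\eqref{hor} gives $\psi>0$. Both cases are contradictory, so $\psi>0$.

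By Eq.~\eqref{J}, $J$ is then strictly increasing. It vanishes at infinity, so $J<0$. This is the last inequality in Eq.~\eqref{pos}.

\subsection{Monotonicity of the scalar field}

Next we show that $y\leq0$ everywhere. Suppose that $y>0$ on a maximal interval $(x_1,x_2)$, with $x_1\geq0$. Since $\psi$ is positive and tends to zero, $x_2$ is finite. In this subsection, subscripts $1$ and $2$ on $s$, $U$ and $\psi$ refer to the two endpoints.

Equation~\eqref{pos} gives $n>0$, and hence $a<0$, on $(x_1,x_2]$. At $x_2$ this means $U_2<s_2$. Inside the interval, define
\begin{align}
\beta=\frac{uy}{r}=1-C_2>0,\qquad z=y^2s>0,\qquad D=1-\frac{X+U}{s}.
\end{align}
Equation~\eqref{pos} gives $2X<nys=(1-C_0)s$, and Eq.~\eqref{E2} gives $U<X+C_0s$. In addition, $Z_1>0$ implies $2C_2^2>4C_2\ell^4nsu/r>4C_2\beta$. Together, these give
\begin{align}
X<s/2,\qquad D>0,\qquad\beta<1/3.
\label{three}
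\end{align}

We now compare $s_1$ with $s_2$. Let
\begin{align}
\omega=u+\frac{y(1-u^2)}{2r}=u\Big(1+\frac{z}{2\beta}\Big),\qquad
\Sigma=\frac{1-\omega^2}{r^2}=s\Big(1-\beta-\frac z4\Big).
\end{align}
The function $\Sigma$ is continuous on $[x_1,x_2]$ and equals $s$ at both ends. Equation~\eqref{E1} is equivalent to $\omega'=rs(D-\beta)/2$, from which
\begin{align}
\Sigma'=-\frac{us}{r}\Big[\Big(1+\frac{z}{2\beta}\Big)D+2-3\beta-z\Big].
\end{align}
Wherever $U<\Sigma$, the bound $X<s/2$ gives $D>\beta+z/4-1/2$. Because $D>0$ and $\beta<1/3$, the square bracket then exceeds
\begin{align}
\Big(1+\frac{3z}2\Big)\Big(\beta+\frac z4-\frac12\Big)+2-3\beta-z=\beta\Big(\frac{3z}2-2\Big)+\frac38(z-2)^2.
\end{align}
This expression is affine in $\beta$. It is nonnegative at $\beta=0$, and equals $\frac38(z-\frac43)^2+\frac16$ at $\beta=1/3$. It is therefore positive in between, and $\Sigma'<0$ wherever $U<\Sigma$.

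The inequality $U<\Sigma$ holds at $x_2$. Moving inward, $U$ decreases, and $\Sigma$ increases for as long as the inequality holds. It therefore holds throughout the interval, and
\begin{align}
s_1>s_2>U_2>U_1.
\end{align}

It remains to compare $\psi_1$ with $\psi_2$. Choose units with $s_2=1$, and let $\gamma_2=1+(1-U_2)^2/2\geq1$. At $x_2$ we have $y'\leq0$ and $Z_1>0$, so Eq.~\eqref{crit} gives
\begin{align}
\mu_s^2\psi_2/\ell^4\leq\gamma_2,\qquad 2/\ell^4>3-2U_2.
\label{x2}
\end{align}
At $x_1$ we have $y'\geq0$, so Eq.~\eqref{crit} or Eq.~\eqref{hor} gives
\begin{align}
\mu_s^2\psi_1/\ell^4\geq2(1-C)/\ell^4+\gamma(C,s_1,U_1).
\end{align}
Here $C=1$ if $x_1>0$, and $C=C_h\in(0,1]$ if $x_1=0$. For $s\geq U$,
\begin{align}
\partial_s\gamma=(1-2C)U+3C^2s\geq(1-2C+3C^2)U\geq0,
\end{align}
so we may replace $s_1$ by $1$. Set $\Delta=U_2-U_1$. Equations~\eqref{gam} and \eqref{x2} give
\begin{align}
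\frac{\mu_s^2\psi_1}{\ell^4}
\geq1+\tfrac12(1-U_1)^2-2(1-C)\Delta+\tfrac32(1-C)^2
\geq\gamma_2+\tfrac12\Delta^2-\tfrac23\Delta^2=\gamma_2-\tfrac16\Delta^2.
\end{align}
The second step uses $(1-U_1)^2\geq(1-U_2)^2+\Delta^2$ and minimizes over $C$.

Let $\tau=\psi_1/\psi_2\in(0,1)$. Then $\Delta=U_2(1-\tau^2)$, so $\Delta^2<\Delta<2(1-\tau)$. It follows that
\begin{align}
\mu_s^2\psi_1/\ell^4>\gamma_2-(1-\tau)/3>\tau\gamma_2.
\end{align}
Dividing by $\tau$ contradicts the first inequality in Eq.~\eqref{x2}. We conclude that
\begin{align}
p\equiv-y\geq0,\qquad C_h=1+p'(0)\geq1.
\label{mono}
\end{align}

\subsection{Monotonicity of the mass function}

Define $w=2rC_2u-p(1-u^2)$. Equations~\eqref{E2} and \eqref{E1} give, respectively,
\begin{align}
nw=r^2(s+X-U),\qquad w'=r^2(s-X-U)+2u^2C_1+4puu'.
\label{w}
\end{align}
At a zero of $w$ with $x>0$, we have $p=2C_2u/(rs)>0$ and $U=s+X$. Substituting these into the second equation yields
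\begin{align}
w'=-\frac{r^2p^2}{\ell^4}+\frac{2u^2}{s}(C_1s-4C_2b)=-\frac{r^2p^2}{\ell^4}\,Z_0<0.
\end{align}
On the other hand, $w>0$ at large $x$, so the outermost zero would have $w'\geq0$. Hence $w>0$ for all $x>0$. Since $w(0)=0$, it follows that $w'(0)\geq0$, that is,
\begin{align}
r_h^2U_h\leq1,
\label{Uh}
\end{align}
where the subscript $h$ denotes a horizon value.

Now introduce
\begin{align}
q=1-u^2\in(0,1],\qquad\bar r=rC_2,\qquad h=\frac{pq}{2\bar r},\qquad\nu=\frac{X+U}{C_1s}>0.
\end{align}
Then $F=\bar rq$, and the inequalities $p\geq0$ and $w>0$ say that $0\leq h<u$ for $x>0$. Equations~\eqref{E1} and \eqref{Fp} become
\begin{align}
2\bar ru'=C_1q(1-\nu),\qquad F'=C_1q\,[\nu u+(1-\nu)h]=C_1q\,[h+\nu(u-h)].
\label{flow}
\end{align}
Thus $F'>0$ for $x>0$, which proves $2M>r_h$.

\subsection{Proof of the minimum mass}

Choose units with $r_h=1$ and set $L=3\ell^4/2$. Equation~\eqref{main} states that $(2M)^4>L$. Suppose instead that
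\begin{align}
4M^2\leq\sqrt L.
\label{contra}
\end{align}
Since $2M>1$, this implies $L>1$.

We begin at the horizon. By Eq.~\eqref{hor}, hyperbolicity there reads $L(3C_h-2U_h)<3$. With Eqs.~\eqref{mono} and \eqref{Uh}, this gives
\begin{align}
1<L<3,\qquad U_h>\frac{3(L-1)}{2L}.
\label{LU}
\end{align}
The same condition, written as $2/\ell^4>3C_h-2U_h$, combines with Eqs.~\eqref{hor} and \eqref{gam} to give
\begin{align}
\frac{2U_h}{\psi_h}=\frac{\mu_s^2\psi_h}{\ell^4}\leq1+\tfrac12(1-U_h)^2-\tfrac32(C_h-1)^2\leq\frac{3-U_h}{2}.
\end{align}
The hair must therefore be large:
\begin{align}
\psi_h\geq\frac{4U_h}{3-U_h}>\frac{4(L-1)}{L+1}.
\label{psih}
\end{align}

We now bound the mass carried by this hair in two ways. Define
\begin{align}
f=\frac{\psi-p^2/2}{\psi_h},\qquad\Theta=q^3,\qquad I=\int_0^\infty\Theta\,(-f')\,dx.
\end{align}
Because $\psi_hf'=-pC_1\leq0$, the function $f$ decreases from $1$ to $0$. Hence $0\leq I\leq1$. Moreover $0\leq f\leq\psi/\psi_h$, so $U\geq U_hf^2$.

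The first estimate is effective when the hair falls off close to the horizon. Equation~\eqref{flow} gives $F'\geq C_1qh$, so $(F^2)'\geq q^3pC_1=\psi_h\Theta\,(-f')$. Integrating and using Eq.~\eqref{psih},
\begin{align}
4M^2-1\geq\frac{4(L-1)}{L+1}\,I.
\label{est1}
\end{align}

The second estimate is effective when the hair is extended. We claim that
\begin{align}
(F^2)'\geq(L-1)f^2\,(-\Theta').
\label{claim}
\end{align}
By Eq.~\eqref{flow}, $-\Theta'=3q^3uC_1(1-\nu)/\bar r$. Where $\nu\geq1$, the right side of Eq.~\eqref{claim} is nonpositive and the claim holds. Where $\nu<1$, Eq.~\eqref{flow} gives $F'\geq C_1q\nu u$, and so
\begin{align}
(F^2)'\geq\frac{2\bar r^2}{3q}\,\frac{\nu}{1-\nu}\,(-\Theta').
\end{align}
In this case Eq.~\eqref{E1} gives $C_1s-4C_2b=(X+U)(3/\nu-2)>3U(1-\nu)/\nu$. The condition $Z_0>0$ then implies
\begin{align}
\frac{\nu}{1-\nu}>\frac{LUs}{C_2^2}=\frac{LUq}{\bar r^2}.
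\end{align}
Therefore $(F^2)'\geq\frac23LU(-\Theta')$. The claim follows from $U\geq U_hf^2$ and Eq.~\eqref{LU}.

To integrate Eq.~\eqref{claim}, let $K(x)=\int_x^\infty(1-\Theta)(-f')\,dx$. This function is nonincreasing, with $0\leq K\leq f$ and $K(0)=1-I$. Since $\Theta(0)=1$ and $f(\infty)=0$, an integration by parts gives
\begin{align}
\int_0^\infty f^2\,(1-\Theta)'\,dx=\int_0^\infty2f\,(-K')\,dx\geq\int_0^\infty2K\,(-K')\,dx=(1-I)^2.
\end{align}
Hence
\begin{align}
4M^2-1\geq(L-1)(1-I)^2.
\label{est2}
\end{align}

Finally, set $j=1+\sqrt L$, which lies in $(2,3)$. Equation~\eqref{contra} reads $4M^2-1\leq(L-1)/j$. Equation~\eqref{est1} then gives $I\leq(L+1)/4j$, and Eq.~\eqref{est2} gives $1-I\leq j^{-1/2}$. Adding the two, with $L=(j-1)^2$,
\begin{align}
1\leq\frac j4-\frac12+\frac1{2j}+\frac1{\sqrt j}.
\end{align}
The right side is convex in $j$. It equals $\frac14+\frac1{\sqrt2}<0.958$ at $j=2$ and $\frac5{12}+\frac1{\sqrt3}<0.995$ at $j=3$, so it is below one on the whole interval. This contradiction rules out Eq.~\eqref{contra}. Therefore $(2M)^4>3\ell^4/2=768\pi\aGB^2$, which is Eq.~\eqref{main}.

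\subsection{Proof of the maximum radiation density}

In a flat Friedmann universe with Hubble rate $H$,
\begin{align}
s=b=H^2,\qquad k=a=\dot H+H^2,\qquad C_0=1+\ddot\psi,\qquad C_1=C_2=1+H\dot\psi,\qquad X=\frac{\dot\psi^2}{2\ell^4}.
\end{align}
Let $\varrho=8\pi\rho_r>0$, and let $P=\varrho/3+X-U$ be $8\pi$ times the total pressure. The first of Eqs.~\eqref{cov1} gives
\begin{align}
3C_2H^2=\varrho+X+U,\qquad C_0H^2+2C_2a=-P.
\label{fried}
\end{align}
Eliminating $a$ from Eq.~\eqref{Z},
\begin{align}
Z_1=1-\frac{\ell^4H^2\,(3C_0H^2+2P)}{2C_2^2}.
\end{align}
The conditions $C_0>0$ and $Z_1>0$ therefore imply $\ell^4H^2P<C_2^2$.

Set $Y=\ell^2|H|\sqrt\varrho$ and $\xi=X/\varrho$. The hypothesis $X+U\leq\delta\,\varrho$ gives $0\leq\xi\leq\delta$ and $P\geq\varrho\,(1/3-\delta+2\xi)$. Also $|H\dot\psi|=Y\sqrt{2\xi}$. Hence
\begin{align}
Y\sqrt{1/3-\delta+2\xi}<C_2\leq1+Y\sqrt{2\xi}.
\end{align}
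The difference $\sqrt{1/3-\delta+2\xi}-\sqrt{2\xi}$ is positive and decreases with $\xi$. Evaluating it at $\xi=\delta$, we obtain
\begin{align}
Y<Y_\delta\equiv\frac{1}{\sqrt{1/3+\delta}-\sqrt{2\delta}},\qquad C_2\leq1+Y_\delta\sqrt{2\delta}=Y_\delta\sqrt{1/3+\delta}.
\end{align}
The first of Eqs.~\eqref{fried} gives $\varrho\leq3C_2H^2$, and so
\begin{align}
\ell^4\varrho^2\leq3C_2Y^2<3Y_\delta^3\sqrt{1/3+\delta}.
\end{align}
This is Eq.~\eqref{cosmo}. The only property of the potential used here is $U\geq0$, so the result holds for any nonnegative potential.

\end{document}
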